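\documentclass[11pt,reqno]{amsart}

\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{microtype}
\usepackage[noadjust]{cite}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\tv}{\textsc{tv}}
\newcommand{\tmix}{t_{\textsc{mix}}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{Var}

\begin{document}

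\title[Mixing times on sparse random graphs: a short proof]{A short proof of the comparison of mixing times on sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a random graph on $n$ vertices whose degrees are at least $3$ and have light tails. Ben-Hamou, Lubetzky and Peres proved that simple random walk on it, from the worst starting point, has cutoff at time $\bh^{-1}\log n$ with window $\sqrt{\log n}$, where $\bh$ is its entropy on the limiting Galton--Watson tree, and that the nonbacktracking walk mixes faster. We give a short proof of this theorem, which needs neither harmonic measure nor a truncated exploration of the graph. The graph is compared with its universal cover through the collision probability of two walks, and the worst starting point is handled by Talagrand's inequality. The inequality between the two entropies reduces to the fact that simple random walk revisits vertices.
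\end{abstract}

\maketitle

\section{Introduction}

This note concerns the mixing times of two walks on a sparse random graph: simple random walk (SRW), and the nonbacktracking random walk (NBRW), which may not reverse its last step. The advantage of the latter on regular expanders was examined in~\cite{ABLS}. On a random $d$-regular graph with $n$ vertices, Lubetzky and Sly~\cite{LS} showed that the two walks have cutoff at times $\frac{d}{d-2}\log_{d-1}n$ and $\log_{d-1}n$, respectively. Ben-Hamou, Lubetzky and Peres~\cite{BLP} extended this picture to irregular degrees, and our aim is to give a short proof of their theorem.

For a finite Markov chain with kernel $P$ and stationary law $\pi$, write
\[
d^{(x)}_\tv(t)=\|P^t(x,\cdot)-\pi\|_\tv\,,\qquad d_\tv(t)=\max_x d_\tv^{(x)}(t)\,,
\]
and let $\tmix(\epsilon)$ be the first $t$ with $d_\tv(t)\le\epsilon$. A sequence of chains has \emph{cutoff} at $t_n$ with window $w_n=o(t_n)$ if $\tmix(\epsilon)=t_n+O(w_n)$ for each fixed $0<\epsilon<1$.

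The random graph $G$ with degree distribution $(p_k)$ is defined as follows. Each of the $n$ vertices in $V$ receives a number of half-edges, these numbers being i.i.d.\ with law $(p_k)$ conditioned to have an even sum, and the half-edges are paired uniformly at random. SRW moves along a uniformly chosen half-edge of its current vertex. Locally, $G$ looks like a Galton--Watson (GW) tree $(T,\rho)$ whose offspring variable $Z$ has $\P(Z=k-1)\propto kp_k$. If $(X_t)$ and $(Y_t)$ are SRW and NBRW on $T$ started at $\rho$, and $H$ denotes Shannon entropy, then the limits
\begin{equation}\label{eq:h}
\bh_X=\lim_{t\to\infty}\frac1t H\big(\P(X_t\in\cdot\mid T)\big)\,,\qquad
\bh_Y=\lim_{t\to\infty}\frac1t H\big(\P(Y_t\in\cdot\mid T)\big)
\end{equation}
are almost sure constants (see~\cite[Theorem~9.7]{LPP}), and $\bh_Y=\E\log Z$.

Berestycki, Lubetzky, Peres and Sly~\cite{BLPS} proved that SRW from a typical vertex of $G$ has cutoff at $\bh_X^{-1}\log n$. For the NBRW, it is known from~\cite{BS,BLPS} that under the assumptions below, with high probability (w.h.p.),
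\begin{equation}\label{eq:nbrw}
\tmix(\epsilon)=(1+o(1))\,\bh_Y^{-1}\log n\qquad\mbox{for each fixed }0<\epsilon<1\,.
\end{equation}
The worst-case behavior of SRW, and the order of the two times, were settled in~\cite{BLP}.

\begin{maintheorem}[\cite{BLP}]\label{thm:main}
Suppose that $p_1=p_2=0$, that $\sum k^2p_k<\infty$, and that for some fixed $\delta>0$,
\begin{equation}\label{eq:tail}
\P(Z>\Delta_n)=o(1/n)\,,\qquad\mbox{where }\Delta_n=\exp\big[(\log n)^{1/2-\delta}\big]\,.
\end{equation}
Then w.h.p.\ \emph{SRW} on $G$, from the worst starting point, has cutoff at $\bh_X^{-1}\log n$ with window $\sqrt{\log n}$. Furthermore $\bh_X<\bh_Y$, so that the \emph{NBRW} mixes faster.
\end{maintheorem}

The original proof rests on~\cite{BLPS}, where the fluctuations of harmonic measure on $T$ are estimated and a truncated exploration of $n^{1-o(1)}$ vertices of $G$ is coupled with $T$. In~\cite{BLP} this exploration is repeated from each boundary vertex of a small ball, and the interactions between the explorations are controlled. The inequality $\bh_X<\bh_Y$ comes from an analysis of the entropy after three steps. Regeneration and truncated exploration also underlie the later results~\cite{HSS,HSaS,Dubail,SY} on related models, and the three-step computation reappears in~\cite{HSaS}.

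We argue differently on four points.
\begin{enumerate}[(1)]
\item The transition probabilities of $G$ exceed those of its universal cover, on average, by the probability that two walks meet along a cycle. This is nearly as small as $1/n$, and to see it one only exposes the two trajectories.
\item Rewiring edges changes the law of the walk by at most the probability that it uses them. Talagrand's inequality therefore turns an estimate in expectation into one that holds for almost all starting vertices, with so few exceptions that the spectral gap disposes of them.
\item On the tree, the logarithm of the Green function at time $s+t$ is, up to an error bounded in $L^2$, a sum of independent copies of its values at times $s$ and $t$. This yields its mean and variance at once.
\item The NBRW provides a code for the position of SRW, whose cost is paid only at first visits to vertices. This gives $\bh_X<\bh_Y$, with an explicit ratio.
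\end{enumerate}

Several ingredients are borrowed. We keep the $K$-roots of~\cite{LS}, the conditioning on a small ball from~\cite{BLP}, and the final use of the spectral gap from~\cite{BLPS}. Entropy on a covering tree is central in~\cite{BL}, and concentration inequalities for random pairings and permutations were applied to weighted path counts in~\cite{BS,Dubail}. The link between entropy and the Green function goes back to~\cite{BP,BHM}, cut times read off an auxiliary biased walk are from~\cite{BFS}, and almost additivity is used to bound variances in~\cite{MS}. Beyond textbook facts, the proofs quote two results: Talagrand's inequality for permutations~\cite{Talagrand} and the conductance bound of~\cite{BKW}.

Theorem~\ref{thm:main} follows from~\eqref{eq:nbrw}, which we also rederive in Remark~\ref{rem:nbrw}, and the next two propositions. The first is proved in Sections~\ref{sec:graph} and~\ref{sec:tree}, and the second in Section~\ref{sec:compare}.

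\begin{proposition}\label{prop:cutoff}
Under the assumptions of Theorem~\ref{thm:main}, for every $0<\epsilon<1$ there is a constant $C$ such that w.h.p.\ \emph{SRW} on $G$ satisfies $|\tmix(\epsilon)-\bh_X^{-1}\log n|\le C\sqrt{\log n}$.
\end{proposition}

\begin{proposition}\label{prop:compare}
If $Z\ge2$ and $\E Z<\infty$, then $\bh_X\le\bh_Y/(1+q)<\bh_Y$ for $q=\E[\frac1{Z+1}]$.
\end{proposition}

\section{Cutoff from the worst starting point}\label{sec:graph}

Here we prove Proposition~\ref{prop:cutoff}, apart from an estimate on trees (Lemma~\ref{lem:cover}) and the fact that $0<\bh_X<\infty$, both of which are left to Section~\ref{sec:tree}. Put
\[
w=\sqrt{\log n}\,,\qquad K=\lceil(\log\log n)^2\rceil\,,\qquad\Delta=\lfloor\Delta_n\rfloor+1\,,
\]
and note that $\Delta^K=e^{o(w)}$. W.h.p.\ all degrees lie in $[3,\Delta]$, and the law $\hat p$ of the degree at a uniformly chosen half-edge satisfies
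\begin{equation}\label{eq:degrees}
\|\hat p-\P(Z+1\in\cdot)\|_\tv\le n^{-1/3}\,.
\end{equation}
Indeed, for i.i.d.\ degrees this follows from~\eqref{eq:tail}, since each of the $\Delta=n^{o(1)}$ relevant degree counts has variance at most $n$; and the parity condition has probability bounded away from $0$. We fix such a degree sequence. All estimates will be uniform in it.

The pairing may be exposed gradually: starting from a vertex $x$, repeatedly select an unpaired half-edge at a discovered vertex, and match it to a uniform unpaired half-edge. If at most $m\le n$ pairs are formed in all, then each one lands on a discovered vertex with conditional probability at most $m\Delta/n$. Hence
\begin{equation}\label{eq:cycle}
\P(\mbox{the exposed graph contains a cycle})\le m^2\Delta/n\,,
\end{equation}
and the same holds conditionally on any initial part of the exposure that forms a tree.

\begin{definition}
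Let $B_K(x)$ consist of the edges incident to vertices at distance less than $K$ from $x$. We call $x$ a \emph{$K$-root} if $B_K(x)$ is a tree.
\end{definition}

As $B_K(x)$ has at most $\Delta^{K+1}$ edges, \eqref{eq:cycle} gives
\begin{equation}\label{eq:root}
\P(x\mbox{ is not a $K$-root})\le e^{o(w)}/n\,.
\end{equation}
Let $P$ be the kernel of SRW on $G$, and $\pi(y)\propto\deg y$ its stationary law. We need the standard fact that $G$ is an expander. Since the walk is not lazy, we include the argument for the bottom of the spectrum (cf.~\cite{Trevisan}).

\begin{lemma}\label{lem:gap}
There is a constant $0<\lambda<1$ such that w.h.p.\ $\|Pf\|\le\lambda\|f\|$ for all $f\in L^2(\pi)$ of mean zero.
\end{lemma}

\begin{proof}
By~\cite[Lemma~5.3]{BKW}, uniformly over degree sequences with values in $[3,n^{0.02}]$, the graph w.h.p.\ has conductance at least some absolute positive constant. By Cheeger's inequality, the second eigenvalue of $P$ is then at most $1-c$ for a constant $c>0$.

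Let $m\ge3n/2$ be the number of edges, and fix a $2$-coloring of $V$. Form the edges one by one, always starting from a half-edge whose color has the majority among the unpaired ones. When $2j$ half-edges remain, the new edge is bichromatic with conditional probability at most $\frac{j}{2j-1}$. Since $\prod_{j\le m}\frac{2j}{2j-1}\le2m$, the probability of at most $k=\lfloor\eta m\rfloor$ monochromatic edges is at most $2m\binom mk2^{k-m}$, which is $o(2^{-2m/3})$ for a small constant $\eta>0$. So w.h.p.\ each of the $2^n$ colorings has more than $\eta m$ monochromatic edges.

Now let $Pf=(\beta-1)f$ with $\|f\|=1$, and let $(u,v)$ be a uniform directed edge. Then $\E(|f(u)|-|f(v)|)^2\le\E(f(u)+f(v))^2=2\beta$, so $\var_\pi|f|\le\beta/c$, and $a=\E|f(u)|$ satisfies $a^2\ge1-\beta/c$. Color $V$ by the sign of $f$. On a monochromatic edge, $a\le|f(u)+f(v)|+\big||f(u)|-a\big|$. Squaring and averaging gives $\eta(1-\beta/c)\le4\beta+2\beta/c$, which bounds $\beta$ away from $0$.
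\end{proof}

The quantity we follow is the mass that remains when the law of the walk is capped slightly above $1/n$:
\[
\Phi_x(t)=\sum_{y\in V}\big(P^t(x,y)\wedge\kappa\big)\,,\qquad\mbox{where }\kappa=e^w/n\,.
\]

\begin{theorem}\label{thm:Phi}
For every $\epsilon>0$ there is $\gamma>0$ with the following property. Let $t_\pm=\lceil\bh_X^{-1}\log n\pm\gamma w\rceil$. For all large $n$, all $x\in V$ and all trees $T_0$ with $\P(B_K(x)=T_0)>0$, each of the events
\[
\{\Phi_x(t_-)\ge3\epsilon\}\qquad\mbox{and}\qquad\{\Phi_x(t_+)\le1-3\epsilon\}
\]
has probability at most $n^{-2}$ given $B_K(x)=T_0$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:cutoff}]
Since $\pi\le\Delta/n\le\kappa$, we have $d_\tv^{(x)}(t)\ge1-\Phi_x(t)$. A fixed vertex is w.h.p.\ a $K$-root, so w.h.p.\ $d_\tv(t_-)\ge1-3\epsilon$.

For the upper bound, let $\Lambda=\{y:\Phi_y(t_+)\le1-3\epsilon\}$. By~\eqref{eq:root} and Theorem~\ref{thm:Phi}, $\E|\Lambda|\le e^{o(w)}$, so w.h.p.\ $|\Lambda|\le e^w$. Assume this and the conclusion of Lemma~\ref{lem:gap}, and take $s=O(w)$ with $\lambda^s\le e^{-2w}$. For all $x,y$,
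\[
P^s(x,y)\le\pi(y)+\lambda^s\sqrt{\pi(y)/\pi(x)}\le\Delta(n^{-1}+e^{-2w})\,,
\]
whence $\max_xP^s(x,\Lambda)=o(1)$. For $y\notin\Lambda$, the measure $\nu=P^{t_+}(y,\cdot)\wedge\kappa$ has mass $|\nu|>1-3\epsilon$ and density $\nu/\pi\le\Delta e^w$. Therefore
\[
\big\|\nu P^s-|\nu|\pi\big\|_1\le\lambda^s\|\nu/\pi\|_{L^2(\pi)}\le\Delta e^{-w}=o(1)\,,
\]
and $d^{(y)}_\tv(t_++s)\le3\epsilon+o(1)$. By the Markov property at time $s$, we get $d_\tv(t_++2s)\le3\epsilon+o(1)$. As $\epsilon$ is arbitrary, the proposition follows.
\end{proof}

We turn to Theorem~\ref{thm:Phi}. Fix $x$ and $T_0$, and let $\bP$ and $\bE$ refer to the joint law of $G$ and of SRW $(X_r)$ from $x$, given $B_K(x)=T_0$. Under $\bP$, the half-edges not used by $T_0$ are paired uniformly. In the next three lemmas $t=(1+o(1))\bh_X^{-1}\log n$, and the bounds are uniform in $x$ and $T_0$.

The \emph{universal cover} $\tilde G$ is the tree of nonbacktracking paths in $G$ starting from $x$, rooted at the empty path $\rho$. The walk $(X_r)$ lifts to a SRW $(\tilde X_r)$ on $\tilde G$, whose kernel we denote by $\tilde P$. Set
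\[
Q_t=P^t(x,X_t)\,,\qquad\tilde Q_t=\tilde P^t(\rho,\tilde X_t)\,.
\]

\begin{lemma}\label{lem:cover}
For every $\epsilon>0$ there is $\gamma_0$, depending only on $\epsilon$ and the law of $Z$, such that $\bP\big(|\log\tilde Q_t+\bh_Xt|>\gamma_0w\big)\le\epsilon/2$ for large $n$.
\end{lemma}

Passing from the cover to the graph costs very little.

\begin{lemma}\label{lem:collision}
We have $Q_t\ge\tilde Q_t$ and $\bE[Q_t-\tilde Q_t]\le e^{o(w)}/n$.
\end{lemma}

\begin{proof}
The first claim holds because $X_t$ is a function of $\tilde X_t$. Given $G$, let $(X'_r)$ be an independent SRW from $x$. Then
\[
\bE[Q_t-\tilde Q_t]=\bP(X'_t=X_t)-\bP(\tilde X'_t=\tilde X_t)=\bP(X'_t=X_t\,,\ \tilde X'_t\ne\tilde X_t)\,.
\]
Run the two walks, pairing a half-edge only when one of them selects it. Together with $T_0$, at most $m=\Delta^{K+1}+2t=e^{o(w)}$ pairs are exposed. Two paths in a tree with the same endpoints have lifts with the same endpoints. So on the last event the exposed graph contains a cycle, and~\eqref{eq:cycle} applies.
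\end{proof}

These two lemmas will determine the mean of $\Phi_x(t)$. For its concentration we use Talagrand's inequality~\cite[Theorem~5.1]{Talagrand}: if $\sigma$ is a uniform permutation of a finite set and $\cA$ is a nonempty set of permutations, then
\begin{equation}\label{eq:talagrand}
\E\exp\big(\tfrac1{16}d_\cA(\sigma)^2\big)\le\frac1{\P(\sigma\in\cA)}\,,\quad\mbox{where}\quad
d_\cA(\sigma)=\sup_{\substack{\alpha\ge0\\\|\alpha\|_2\le1}}\ \min_{\tau\in\cA}\sum_{j:\,\sigma(j)\ne\tau(j)}\alpha_j\,.
\end{equation}

\begin{lemma}\label{lem:concentration}
Fix $\epsilon>0$. For large $n$ and all real $a$,
\[
\bP\big(\Phi_x(t)\le a\big)\,\bP\big(\Phi_x(t)\ge a+\epsilon\big)\le n^{-3}\,.
\]
\end{lemma}

\begin{proof}
List the half-edges not used by $T_0$ in a uniform order $\sigma$, and pair $\sigma(2i-1)$ with $\sigma(2i)$ for each $i$. Write $G_\sigma$ for the resulting graph and $\Phi(\sigma)$ for its value of $\Phi_x(t)$. Let $\alpha_j=\alpha_j(\sigma)$ be the probability that SRW from $x$ on $G_\sigma$ crosses the edge containing $\sigma(j)$ in its first $t$ steps. A trajectory in $G_\sigma$ that avoids the edges containing $\sigma(j)$ for all $j$ with $\sigma(j)\ne\tau(j)$ is also a trajectory in $G_\tau$, with the same probability. Hence
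\begin{equation}\label{eq:lipschitz}
\Phi(\tau)\ge\Phi(\sigma)-\sum_{j:\,\sigma(j)\ne\tau(j)}\alpha_j(\sigma)\qquad\mbox{for all }\sigma,\tau\,.
\end{equation}

Clearly $\sum_j\alpha_j\le2t$, and we claim that $\alpha_j\le2t\theta^K$ for $\theta=2\sqrt2/3<1$. On the cover, each step goes towards $\rho$ with probability at most $\frac13$, so it multiplies the mean of $2^{-\dist(\rho,\cdot)/2}$ by at most $\theta$. A path of $K$ steps that ends at $x$ lies in the tree $T_0$, so it follows that $P^K(z,x)\le\theta^K$ for all $z$. For $r\ge K$, the probability that the walk leaves through a given half-edge of $y$ at time $r$ is thus
\begin{equation}\label{eq:edge}
\frac{P^r(x,y)}{\deg y}=\frac{P^r(y,x)}{\deg x}\le\max_zP^K(z,x)\le\theta^K\,.
\end{equation}
For $r<K$ the walk only uses edges of $T_0$. This proves the claim, and so $\|\alpha\|_2^2\le4t^2\theta^K$.

Let $\cA=\{\Phi\le a\}$, which we may assume is nonempty. If $\Phi(\sigma)\ge a+\epsilon$, then~\eqref{eq:lipschitz} gives $d_\cA(\sigma)^2\ge\epsilon^2/(4t^2\theta^K)$. By~\eqref{eq:talagrand} and Markov's inequality, the product in the lemma is at most $\exp(-\epsilon^2/(64t^2\theta^K))$. This suffices, as $\theta^{-K}$ grows faster than any power of $\log n$.
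\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Phi}]
Take $\gamma=(\gamma_0+3)/\bh_X$, and observe that
\[
\bE\,\Phi_x(t)=\bE\big[1\wedge(\kappa/Q_t)\big]\,.
\]
At $t=t_-$, Lemma~\ref{lem:cover} gives $Q_t\ge\tilde Q_t\ge e^w\kappa$ with probability at least $1-\epsilon/2$. At $t=t_+$, it gives $\tilde Q_t\le1/n$ with probability at least $1-\epsilon/2$, while $Q_t-\tilde Q_t\le\kappa/2$ with probability $1-o(1)$ by Lemma~\ref{lem:collision}. Thus, for large $n$,
\[
\bE\,\Phi_x(t_-)\le\epsilon\,,\qquad\bE\,\Phi_x(t_+)\ge1-\epsilon\,.
\]
By Markov's inequality, the events $\{\Phi_x(t_-)\le2\epsilon\}$ and $\{\Phi_x(t_+)\ge1-2\epsilon\}$ each have probability at least $\frac12$. Now apply Lemma~\ref{lem:concentration} with $a=2\epsilon$ and with $a=1-3\epsilon$.
\end{proof}

\begin{remark}\label{rem:nbrw}
The same proof gives the known estimate~\eqref{eq:nbrw}. View the NBRW as a chain on half-edges, which crosses its current half-edge and then picks one of the other half-edges at the new vertex. Here $\pi$ is uniform, and we condition on the ball around the vertex of the initial half-edge. Only three inputs above depend on the walk.

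In Lemma~\ref{lem:cover}, $-\log\tilde Q_t$ becomes the sum of $\log(\deg v-1)$ over the $t$ vertices entered. The first $K$ terms add up to $o(w)$. By~\eqref{eq:degrees} and~\eqref{eq:cycle}, the others can be coupled to i.i.d.\ copies of $\log Z$ with probability $1-o(1)$, so Chebyshev's inequality gives the lemma with $\bh_Y$. In~\eqref{eq:edge}, every state has probability at most $2^{-K}$ at time $K$ since $T_0$ is a tree, and also at later times since the kernel is doubly stochastic.

Finally, for Lemma~\ref{lem:gap}, write the kernel as $\iota M$, where $\iota$ exchanges paired half-edges and $M$ averages over the other half-edges at the same vertex. Let $\Pi$ average over all half-edges at that vertex. Then $\Pi\iota\Pi$ acts as the SRW kernel, and $\|2M-\Pi\|\le1$ as all degrees are at least $3$. Substituting $M=\frac12\Pi+\frac12(2M-\Pi)$ in $M\iota M$ shows that $(\iota M)^2$ has norm at most $(3+\lambda)/4$ on functions of mean zero.
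\end{remark}

\section{Concentration of entropy on Galton--Watson trees}\label{sec:tree}

In this section we prove Lemma~\ref{lem:cover}. All trees are ordered, locally finite and rooted at $\rho$, and each vertex has at least two children. We write $|y|$ for the level of $y$ and $[x,y]$ for the set of vertices on the path from $x$ to $y$. Now $(X_t)$ denotes SRW from $\rho$ on a tree, and $P$ its kernel.

Let $F(x,y)$ be the probability that SRW from $x$ ever visits $y$, and let
\[
g(x,y)=\frac1{\deg y}\sum_{t\ge0}P^t(x,y)
\]
be the Green function. It is symmetric by reversibility. If $u$ and $v$ lie in this order on $[x,y]$, then the strong Markov property, used once from each end, gives
\begin{equation}\label{eq:factor}
g(x,y)=F(x,u)\,g(u,v)\,F(y,v)\,.
\end{equation}
Each step goes to the parent with probability at most $\frac13$, so by comparison with a biased walk on $\mathbb Z$,
\begin{equation}\label{eq:return}
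F(y,x)\le2^{-k}\qquad\mbox{if $y$ is a descendant of $x$ with $|y|-|x|=k$}\,.
\end{equation}
In particular, from any $y$, the walk steps to a child and never returns to level $|y|$ with probability at least $\max\{\frac13,\frac1{\deg y}\}$. Hence each level is visited at most $3$ times on average, and $g(x,y)\le g(y,y)\le1$. Bounding $g$ from below by the contribution of the direct path, we get
\begin{equation}\label{eq:g}
0\le-\log g(x,y)\le\sum_{z\in[x,y]}\log\deg z\,.
\end{equation}
We will study $W_t=-\log g(\rho,X_t)$ in place of $I_t=-\log P^t(\rho,X_t)$.

\begin{lemma}\label{lem:green}
On every tree, $\E|I_t-W_t|\le\log(3t+3)+\E\log\deg X_t$.
\end{lemma}

\begin{proof}
The ratio $\Gamma=\deg(X_t)\,g(\rho,X_t)/P^t(\rho,X_t)$ is at least $1$. Its mean is at most the expected time spent in levels $0,\dots,t$, which is at most $3t+3$. Since $I_t-W_t=\log\Gamma-\log\deg X_t$, Jensen's inequality completes the proof.
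\end{proof}

To analyze $W_t$ on a GW-tree, we generate the tree and the walk from variables indexed by time. Let $U_r$ and $\sT_r$ $(r\in\mathbb Z)$ be independent, with $U_r$ uniform on $(0,1)$ and $\sT_r$ a GW-tree whose root has $Z_r$ children. The \emph{run from time $s$} starts at the root of $\sT_s$. At each time $r>s$, the walker lists its $d$ neighbors, with the parent (if any) first, and moves to number $\lceil U_rd\rceil$. If it has not visited this vertex before, the subtree rooted there is replaced by $\sT_r$.

The subtree being replaced is a GW-tree independent of the trajectory and of the rest of the tree. So, by induction, the current tree and trajectory are always distributed as a GW-tree with a SRW on it. Let $W_{s,t}$ be the value of $-\log g(\mbox{root},\mbox{walker})$ in this run at time $t$. It has the law of $W_{t-s}$, and depends only on the variables with indices in $[s,t]$.

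Let $(S_r)_{r\in\mathbb Z}$ be the walk with $S_0=0$ whose increment $S_r-S_{r-1}$ is $-1$ if $U_r\le\frac13$ and $+1$ otherwise. In every run, the increments of the level of the walker are at least those of $S$. Call $b$ a \emph{cut time} if $S_i<S_b\le S_j$ for all $i<b\le j$. In any run started before a cut time $b$, the vertex $X_b$ is new, and the walker stays in its subtree forever. This has two consequences, for all $t\ge b$.
\begin{enumerate}[(a)]
\item\label{it:past} The value of $F(\rho,X_b)$ in the tree at time $t$ does not depend on $t$, since the tree only changes below $X_b$.
\item\label{it:future} The value of $F(X_t,X_b)$ in the tree at time $t$ is the same in all runs started before $b$, since it is determined by $\sT_b$ and $(U_r,\sT_r)_{b<r\le t}$.
\end{enumerate}

\begin{lemma}\label{lem:cut}
A given interval of $2\ell^2$ consecutive times contains no cut time with probability at most $Ce^{-c\ell}$, for absolute constants $C,c>0$.
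\end{lemma}

\begin{proof}
By gambler's ruin, a given time is a cut time with probability $\frac13\cdot\frac12=\frac16$. Choose $\ell$ times in the interval, spaced $2\ell$ apart. For each such time $b$, consider the event that the defining inequalities hold for all $i,j$ within distance $\ell$ of $b$. These $\ell$ events are independent, so they all fail with probability at most $(5/6)^\ell$. The probability that one of the remaining inequalities fails, for one of these times, is at most $2\ell\sum_{k>\ell}\P(S_k\le0)$, which is also exponentially small in $\ell$.
\end{proof}

\begin{lemma}\label{lem:gw}
Suppose $Z\ge2$ and $\E Z<\infty$. Then $0<\bh_X<\infty$, and, averaging over both the GW-tree and the walk, $\E|W_t-\bh_Xt|=O(\sqrt t)$.
\end{lemma}

\begin{proof}
Let $0<s\le t$. Let $a$ be the last cut time in $(0,s)$, or $0$ if there is none, and let $b$ be the first cut time in $(s,t]$, or $t$ if there is none. In the run from time $0$, at time $t$, put
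\[
L=-\log F(\rho,X_a)\,,\qquad L'=-\log F(X_t,X_b)\,.
\]
Let $(X'_r)$ be the walker in the run from time $s$. By~\eqref{eq:factor}, \eqref{it:past} and~\eqref{it:future},
\begin{align*}
W_{0,t}&=L+L'-\log g(X_a,X_b)\,,\\
W_{0,s-1}&=L-\log g(X_a,X_{s-1})\,,\\
W_{s,t}&=L'-\log g(X'_s,X'_b)\,,
\end{align*}
where each $g$ is computed in the tree that defines the left-hand side. In each line, the vertices on the path between the two arguments of $g$ were first visited at distinct times $r\in[a,b]$, and so have degrees at most $Z_r+1$. By~\eqref{eq:g},
\[
|W_{0,t}-W_{0,s-1}-W_{s,t}|\le2\sum_{r=a}^b\log(Z_r+1)\,.
\]
The times $a,b$ are independent of $(Z_r)$, and $b-a$ has a bounded second moment by Lemma~\ref{lem:cut}. So the right-hand side has $L^2$-norm at most a constant $C$, uniformly in $s$ and $t$.

Let $m_k$ and $\sigma_k$ be the mean and standard deviation of $W_{k-1}$, which are finite by~\eqref{eq:g}. Since $W_{0,s-1}$ and $W_{s,t}$ are independent, we obtain
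\[
|m_{k+l}-m_k-m_l|\le C\,,\qquad\sigma_{k+l}\le(\sigma_k^2+\sigma_l^2)^{1/2}+C\qquad(k,l\ge1)\,.
\]
Applying Fekete's lemma to $m_k+C$ and $m_k-C$ gives a finite $h$ with $|m_k-hk|\le C$. Moreover, $\Sigma_j=\max_{k\le2^j}\sigma_k$ satisfies $\Sigma_{j+1}\le\sqrt2\,\Sigma_j+C$, whence $\sigma_k=O(\sqrt k)$. Thus $\E|W_t-ht|=O(\sqrt t)$.

We have $h>0$, because $g(\rho,X_t)=F(X_t,\rho)g(\rho,\rho)\le2^{-|X_t|}$ and $\E|X_t|\ge t/3$. Finally, $\E\deg X_t\le\E\sum_{r=0}^t(Z_r+1)=O(t)$, so Lemma~\ref{lem:green} and Jensen's inequality show that $I_t/t\to h$ in $L^1$. The entropy of SRW in~\eqref{eq:h} equals $\E[I_t\mid T]$, and hence $h=\bh_X$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Let $T^\circ$ be the tree that agrees with $T_0$ up to level $K$, has the prescribed degrees at level $K$, and has independent GW-trees rooted at level $K+1$. Write $\tilde W_t$ and $W^\circ_t$ for the values of $W_t$ on $\tilde G$ and on $T^\circ$. We show that, under suitable couplings, consecutive terms of the list
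\[
-\log\tilde Q_t\,,\qquad\tilde W_t\,,\qquad W_t^\circ\,,\qquad W_{0,t}
\]
differ by $o(w)$ with probability $1-o(1)$. The lemma then follows from Lemma~\ref{lem:gw} and Markov's inequality. For the first pair, apply Lemma~\ref{lem:green}, noting that $\log(3t+3)+\log\Delta=o(w)$.

For the second pair, let $R=\lceil w\rceil$, and run the walk on $G$, exposing $B_R(X_r)$ at each time $r\le t$. At most $m=\Delta^{K+1}+(t+1)\Delta^{R+1}=n^{o(1)}$ pairs are formed. By~\eqref{eq:degrees}, each new pair can be coupled to reach a new vertex of degree distributed as $Z+1$, with error $n^{-1/3}+O(m\Delta/n)$. So with probability $1-o(1)$, the walks on $\tilde G$ and on $T^\circ$ agree up to time $t$, as do the $R$-neighborhoods of their trajectories. In both trees,
\[
g(\rho,X_t)=g(\rho,\rho)\prod_{v\in[\rho,X_t],\ v\ne\rho}F(v,v^-)\,,
\]
where $v^-$ is the parent of $v$, and on the above event every factor lies in $[1/\Delta,1]$. Walks from $v$ in the two trees can be coupled until they reach $v^-$ or are $R$ levels below $v$, so by~\eqref{eq:return} the two values of $F(v,v^-)$ differ by at most $2^{-R}$. Hence $|\tilde W_t-W_t^\circ|\le\log\Delta+t\Delta2^{-R}=o(w)$.

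For the third pair, generate the walk on $T^\circ$ by a run from time $0$ that starts on $T^\circ$ and replaces subtrees only at levels greater than $K$. By Lemma~\ref{lem:cut} and the law of large numbers, with probability $1-o(1)$ there is a cut time $b\in[4K,5K]$ with $S_b>K$. Then $|X_b|>K$, so~\eqref{it:future} applies to this run as well, and $F(X_t,X_b)$ is the same as in the run defining $W_{0,t}$. As $g(\rho,X_t)=g(\rho,X_b)F(X_t,X_b)$, the bound~\eqref{eq:g} gives
\[
|W_t^\circ-W_{0,t}|\le\sum_{r=0}^{5K}\log(\Delta+Z_r)\,,
\]
and this sum has mean $O(K\log\Delta)=o(w)$.
\end{proof}

\section{Comparison of the two entropies}\label{sec:compare}

It remains to prove Proposition~\ref{prop:compare}. Let $Z_v$ be the number of children of $v$ in the GW-tree $T$. The NBRW, stopped at a uniform time in $\{0,\dots,t\}$, has the law
\[
\mu(y)=\frac1{t+1}\prod_{v\in[\rho,y],\ v\ne y}\frac1{Z_v}\qquad(|y|\le t)\,.
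\]
Since relative entropy is nonnegative, $H(\P(X_t\in\cdot\mid T))\le\E[-\log\mu(X_t)\mid T]$.

Call a time $r$ \emph{fresh} if $X_r\notin\{X_0,\dots,X_{r-1}\}$, and let $\cR_t$ be the set of fresh times in $[0,t)$. Every vertex of $[\rho,X_t]$ other than $X_t$ equals $X_r$ for some $r\in\cR_t$. Given that $r$ is fresh, $Z_{X_r}$ has the law of $Z$. Therefore
\[
\E\,H\big(\P(X_t\in\cdot\mid T)\big)\le\log(t+1)+\E\sum_{r\in\cR_t}\log Z_{X_r}=\log(t+1)+\bh_Y\,\E|\cR_t|\,.
\]
Given that $r\ge1$ is fresh, the next step goes back to the parent with probability $q=\E[\frac1{Z+1}]$, in which case $r+1$ is not fresh. Counting the fresh and the other times in $[0,t]$, we get
\[
\E|\cR_t|+q\big(\E|\cR_t|-1\big)\le t+1\,.
\]
Dividing by $t$ and using Fatou's lemma yields $\bh_X\le\bh_Y/(1+q)$. This is less than $\bh_Y$, since $q>0$ and $0<\bh_Y<\infty$. \qed

\begin{thebibliography}{99}

\bibitem{ABLS}
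N.~Alon, I.~Benjamini, E.~Lubetzky, and S.~Sodin.
Non-backtracking random walks mix faster.
\emph{Commun. Contemp. Math.}, 9:585--603, 2007.

\bibitem{BFS}
G.~Ben~Arous, A.~Fribergh, and V.~Sidoravicius.
Lyons--Pemantle--Peres monotonicity problem for high biases.
\emph{Comm. Pure Appl. Math.}, 67:519--530, 2014.

\bibitem{BLP}
A.~Ben-Hamou, E.~Lubetzky, and Y.~Peres.
Comparing mixing times on sparse random graphs.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 55:1116--1130, 2019. arXiv:1707.04784.

\bibitem{BS}
A.~Ben-Hamou and J.~Salez.
Cutoff for nonbacktracking random walks on sparse random graphs.
\emph{Ann. Probab.}, 45:1752--1770, 2017.

\bibitem{BKW}
I.~Benjamini, G.~Kozma, and N.~Wormald.
The mixing time of the giant component of a random graph.
\emph{Random Structures Algorithms}, 45:383--407, 2014. arXiv:math/0610459.

\bibitem{BP}
I.~Benjamini and Y.~Peres.
Tree-indexed random walks on groups and first passage percolation.
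\emph{Probab. Theory Related Fields}, 98:91--112, 1994.

\bibitem{BLPS}
N.~Berestycki, E.~Lubetzky, Y.~Peres, and A.~Sly.
Random walks on the random graph.
\emph{Ann. Probab.}, 46:456--490, 2018.

\bibitem{BHM}
S.~Blach\`ere, P.~Ha\"{\i}ssinsky, and P.~Mathieu.
Asymptotic entropy and Green speed for random walks on countable groups.
\emph{Ann. Probab.}, 36:1134--1152, 2008.

\bibitem{BL}
C.~Bordenave and H.~Lacoin.
Cutoff at the entropic time for random walks on covered expander graphs.
\emph{J. Inst. Math. Jussieu}, 21:1571--1616, 2022.

\bibitem{Dubail}
B.~Dubail.
Cutoff for mixtures of permuted Markov chains: reversible case.
arXiv:2401.03937, 2024.

\bibitem{HSaS}
J.~Hermon, A.~\v{S}arkovi\'c, and P.~Sousi.
Cutoff for random walk on random graphs with a community structure.
arXiv:2212.04469, 2022.

\bibitem{HSS}
J.~Hermon, A.~Sly, and P.~Sousi.
Universality of cutoff for graphs with an added random matching.
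\emph{Ann. Probab.}, 50:203--240, 2022.

\bibitem{LS}
E.~Lubetzky and A.~Sly.
Cutoff phenomena for random walks on random regular graphs.
\emph{Duke Math. J.}, 153:475--510, 2010.

\bibitem{LPP}
R.~Lyons, R.~Pemantle, and Y.~Peres.
Ergodic theory on Galton--Watson trees: speed of random walk and dimension of harmonic measure.
\emph{Ergodic Theory Dynam. Systems}, 15:593--619, 1995.

\bibitem{MS}
P.~Mathieu and A.~Sisto.
Deviation inequalities for random walks.
\emph{Duke Math. J.}, 169:961--1036, 2020.

\bibitem{SY}
A.~Sly and S.~Yang.
Cutoff for simple random walk on preferential attachment graphs.
arXiv:2611.00717, 2026.

\bibitem{Talagrand}
M.~Talagrand.
Concentration of measure and isoperimetric inequalities in product spaces.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 81:73--205, 1995.

\bibitem{Trevisan}
L.~Trevisan.
Max cut and the smallest eigenvalue.
\emph{SIAM J. Comput.}, 41:1769--1786, 2012.

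\end{thebibliography}

\end{document}
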